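\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\def\L{\mathcal{L}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cR{\mathcal R}
\def\cH{\mathcal H}
\def\sB{\mathsf B}
\def\ex{\mathrm e}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Markov perfect equilibria under spatial externalities]{Markov perfect equilibria under spatial externalities: uniqueness, multiplicity and cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boucekkine, Fabbri, Federico and Gozzi solved a differential game in which pollution diffuses on a circle divided among $N$ jurisdictions. They showed that, without depollution, its open loop equilibrium is the only Markov perfect equilibrium in affine, positivity preserving feedbacks. We extend uniqueness to all convex order preserving Lipschitz feedbacks, with depollution, and show that neither convexity nor monotonicity can be dropped. We then prove that unrestricted uniqueness fails for \emph{every} $N\ge2$ and \emph{every} choice of the data: a continuum of real analytic stationary equilibria, defined on the whole state space, accumulates at the open loop one. With two players, or with any number of players, absolutely continuous productivities and generic borders, some of these equilibria are strictly preferred by all players from all initial states. For two small jurisdictions we obtain a folk theorem at fixed discount rates.
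\end{abstract}

\maketitle

\noindent\textbf{Key words}: Transboundary pollution, infinite dimensional differential games, nonlinear Markov strategies, folk theorem.

\smallskip
\noindent\textbf{JEL classification}: C73, C61, Q53, R12.

\section{Introduction}

When pollutants travel, a local government bears only part of the damage that its emissions cause. How much free riding follows depends on whether its neighbors react to the pollution they observe. In a model with a single equilibrium, in which nobody reacts, the inefficiency can be reduced only by changing the rules. In a model with many equilibria, the jurisdictions may be able to do better on their own.

Boucekkine, Fabbri, Federico and Gozzi (2022), henceforth BFFG, study this problem in continuous time and space, with damages that are linear in the pollution stock. They compute the unique open loop equilibrium, which is constant in time and is therefore also a Markov perfect equilibrium (MPE). They further prove that, in the absence of depollution, no other MPE exists in affine positivity preserving feedbacks (Theorems 3.4 and 3.9 of their arXiv version). This paper asks how far that uniqueness extends.

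We first enlarge the uniqueness class. The open loop equilibrium is the only MPE whose investment rules are convex and order preserving, with or without depollution (Theorem \ref{th:unique}). No differentiability of strategies or value functions is assumed, and each of the two conditions is needed (Proposition \ref{pr:sharp}).

The natural next statement would be uniqueness among all smooth feedbacks, or at least among those close to the open loop equilibrium. Our main result is that this is false for all admissible data as soon as there are two players (Theorem \ref{th:many}). The new equilibria are stationary, bounded, real analytic and globally Lipschitz. In each of them the players monitor one number, the coefficient of the pollution profile on a sign changing eigenfunction of the diffusion operator. A suitable eigenfunction always exists because the territories are disjoint.

The multiplicity matters for welfare. With two players the open loop equilibrium is always strictly Pareto dominated by another MPE, from all initial states at once. The same holds with any number of players if productivities are absolutely continuous and borders are generic (Theorem \ref{th:pareto}). For two small jurisdictions, every mutual gain from stationary abatement is approached by an MPE, up to the Pareto frontier and however impatient the players are (Theorem \ref{th:folk}).

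\subsection*{Relation to the existing literature}
The game belongs to the linear state class, in which open loop equilibria are Markov perfect (Dockner et al., 2000). Besides BFFG, the closest spatial model is that of de Frutos et al.\ (2021). They note that Hamilton--Jacobi systems can have several solutions, and they confine their analysis to affine value functions.

The idea that nonlinear Markov strategies can sustain better outcomes is due to Tsutsui and Mino (1990) and, for pollution, to Dockner and Long (1993). Rowat (2007) examines when such strategies are defined on the whole state space. Jaakkola and Wagener (2026) characterize the symmetric equilibria of a one-stock climate game, allowing for discontinuities, and Mason (1997) computes nonlinear equilibria numerically with several stocks.

Closest to our method are Bressan and Priuli (2006) and Priuli (2007). For a scalar state they contrast aligned interests, where linear costs give uniqueness, with conflicting interests, where infinitely many equilibria can occur; see also Bressan and Nguyen (2018). We use their device of differentiating the Hamilton--Jacobi system. In our game all players dislike pollution, so interests look aligned. The new observation is that space always supplies a one dimensional projection in which they conflict. To handle $N\ge3$ we adapt the index computation of Komatsu (1971) and Malgrange (1974) for holomorphic differential operators.

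Section \ref{se:frame} recalls the game. Sections \ref{se:unique}, \ref{se:many} and \ref{se:welfare} deal with uniqueness, multiplicity and welfare, and Section \ref{se:concl} concludes. The proofs are collected in the Appendices.

\section{The framework}\label{se:frame}

We work with the game of Section 3 of BFFG. The territories $M_1,\dots,M_N$ are disjoint nonempty open arcs of $S^1=\R/2\pi\mathbb Z$. Let $H=L^2(S^1)$ and $H_j=L^2(M_j)$, with positive cones $H^+$ and $H_j^+$. Elements of $H_j$ are extended by zero, and inequalities between functions hold almost everywhere.

Player $j$ chooses investment $i_j$ and depollution $b_j$ in $H_j^+$. The choice is \emph{feasible} if consumption $c_j=(A_j-1)i_j-b_j$ is nonnegative. Net emissions are $n_j=i_j-\eta b_j^\theta$, and pollution is the mild solution of
\begin{equation}\label{eq:state}
p'(t)=\L p(t)+\sum_{j=1}^N n_j(t),\qquad p(0)=p_0,
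\end{equation}
where $\L\varphi=\sigma\varphi''-\delta\varphi$ on $D(\L)=W^{2,2}(S^1)$. The payoff of player $j$ is
\[
J_j=\int_0^\infty \ex^{-\rho_jt}\int_{M_j}\Big(\frac{c_j(t,x)^{1-\gamma_j}}{1-\gamma_j}-w_j(x)p(t,x)\Big)dx\,dt .
\]
Throughout, $\sigma>0$, $\rho_j>0$, $\eta\ge0$, $\theta\in(0,1)$, $\gamma_j\in(0,\infty)\setminus\{1\}$ and $\delta\in C(S^1;\R_+)$. The productivity $A_j\in L^\infty(M_j)$ has essential infimum larger than $1$, and $w_j$ is continuous and positive on $\overline{M_j}$. The set $\mathcal A_j$ consists of the feasible controls with $\int_0^\infty \ex^{-\rho_jt}(\|i_j\|^2+\|b_j\|^2)dt<\infty$. For such controls $J_j$ is well defined in $[-\infty,\infty)$.

\subsection{The open loop equilibrium}
Put
\[
\alpha_j=(\rho_j-\L)^{-1}w_j,\qquad \kappa_j=(A_j-1)^{\frac{1-\gamma_j}{\gamma_j}},\qquad b_j^*=[(A_j-1)\eta\theta]^{\frac1{1-\theta}} .
\]
The function $\alpha_j$ is $C^1$ and, by the maximum principle, strictly positive on $S^1$. BFFG (Theorem 3.4) prove that the unique open loop equilibrium is
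\begin{equation}\label{eq:OL}
b_j=b_j^*,\qquad i_j=\frac{b_j^*}{A_j-1}+e_j^*,\qquad e_j^*:=\kappa_j\alpha_j^{-1/\gamma_j}.
\end{equation}
We write $n^*$ for its total net emission and $v_j(p_0)$ for its payoffs. Each $v_j$ equals $-\langle\alpha_j,p_0\rangle$ plus a constant.

\subsection{Closed loop Markov equilibria}
A \emph{state space} is a nonempty closed convex set $X\subset H$, with $X+H^+\subset X$, that no solution of \eqref{eq:state} with feasible controls can leave. The main examples are $X=H$ and, when $\eta=0$, $X=H^+$.

\begin{Definition}\label{def:MPE}
A \emph{strategy} of player $j$ is a continuous map $(\phi_j,\psi_j):X\to H_j^+\times H_j^+$, prescribing feasible investment and depollution, whose net emission $\phi_j-\eta\psi_j^\theta$ is Lipschitz. A strategy profile is an \emph{MPE} if the following holds for every $p_0\in X$ and every $j$. The control that the profile generates for $j$ belongs to $\mathcal A_j$ and has a finite payoff $V_j(p_0)$, and no control in $\mathcal A_j$ earns more against the strategies of the others.
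\end{Definition}

All equilibria in this paper are thus stationary. The Lipschitz condition gives \eqref{eq:state} a unique solution from every initial state and after every deviation.

\section{Pollution externalities: uniqueness beyond affine feedbacks}\label{se:unique}

An investment rule $\phi_j$ is \emph{order preserving} if $p\le p'$ implies $\phi_j(p)\le\phi_j(p')$. It is \emph{convex} if $\phi_j(sp+(1-s)p')\le s\phi_j(p)+(1-s)\phi_j(p')$ for $s\in[0,1]$.

\begin{Theorem}\label{th:unique}
On every state space and for every $\eta\ge0$, the open loop equilibrium \eqref{eq:OL} is the only MPE whose investment rules are convex and order preserving.
\end{Theorem}
\begin{proof} See Appendix \ref{app:unique}. \end{proof}

BFFG treat the case $\eta=0$, $X=H^+$, $\phi_j(p)=\Phi_jp+\iota_j$, with $\Phi_j$ bounded, linear and positivity preserving. Theorem \ref{th:unique} also covers, for instance, the threshold rules $\iota_j+(\Phi_jp-\bar p_j)^+$.

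\begin{Proposition}\label{pr:sharp}
Let $\eta=0$ and $X=H^+$. Let two identical players own the two halves of the circle, with coefficients that are constant in space. If $\gamma<\frac12\inf_{M_2}\alpha_1/\alpha_2$, there is a nonconstant MPE with order preserving investment rules, and another with convex investment rules.
\end{Proposition}
\begin{proof} See Appendix \ref{app:verif}. \end{proof}

The functions $\alpha_j$ do not depend on $\gamma$, so the hypothesis holds for all small $\gamma$.

\section{Pollution externalities: multiplicity in every geography}\label{se:many}

Let $\L\xi=-\lambda\xi$ with $\xi\ne0$, and let $W:\R\to\R^N$. We consider the strategies
\begin{equation}\label{eq:strat}
\psi_j(p)=b_j^*,\qquad
\phi_j(p)=\frac{b_j^*}{A_j-1}+\kappa_j\Big(\alpha_j-W_j'\big(\langle\xi,p\rangle\big)\,\xi\Big)^{-1/\gamma_j}\quad\text{on }M_j .
\end{equation}
An \emph{analytic MPE} is an MPE on $X=H$ of this form, with $W$ real analytic, with each $\phi_j:H\to L^\infty(M_j)$ bounded and Lipschitz, and with payoffs
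\begin{equation}\label{eq:payoff}
V_j(p)=v_j(p)+W_j(\langle\xi,p\rangle).
\end{equation}
It restricts to an MPE on every state space.

\begin{Theorem}\label{th:many}
Let $N\ge2$, with arbitrary data. For infinitely many eigenvalues of $\L$ there are an eigenfunction $\xi$ and a family of analytic MPE, indexed by a neighborhood of $0$ in $\R^d$ for some $d\ge2$, with the following properties.
\begin{itemize}
\item[(i)] The index $0$ gives \eqref{eq:OL}. As the index tends to $0$, the strategies converge to \eqref{eq:OL} uniformly on $H$ and their Lipschitz constants tend to $0$.
\item[(ii)] On every state space, different indices give different strategies and different payoff functions.
\end{itemize}
In particular, the game has a unique MPE if and only if $N=1$.
\end{Theorem}
\begin{proof} See Appendix \ref{app:main}. \end{proof}

The mechanism can be read from the $N\times N$ matrix $B(\xi)$ with zero diagonal and entries
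\begin{equation}\label{eq:B}
B_{jk}(\xi)=\langle\beta_{jk},\xi\rangle,\qquad \beta_{jk}=\frac{\alpha_j\,e_k^*}{\gamma_k\,\alpha_k}\mathbf 1_{M_k}\qquad(j\ne k).
\end{equation}
The entry $B_{jk}$ is the marginal damage to player $j$ when player $k$ starts to value the index $\langle\xi,p\rangle$. We show that new equilibria branch off from \eqref{eq:OL} whenever $B(\xi)$ has a nonreal eigenvalue. Now let $(\xi_m)_{m\ge0}$ be an orthonormal basis of eigenfunctions with $\xi_0>0$. Since $\beta_{jk}$ and $\beta_{kj}$ have disjoint supports, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{m\ge0}\tr B(\xi_m)^2=\sum_{j\ne k}\langle\beta_{jk},\beta_{kj}\rangle=0 .
\end{equation}
The term $m=0$ is positive. Some other term is therefore negative, and the corresponding matrix cannot have a real spectrum. For $M_1=(0,\pi)$, $M_2=(\pi,2\pi)$ and constant $\delta$, one may take $\xi=\sin x$. The index then compares the pollution of the two territories.

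\section{Welfare}\label{se:welfare}

\subsection{Pareto dominance}
The borders are called \emph{generic} if the vector of the distinct endpoints of the territories avoids a certain Lebesgue null set. This set is constructed in Lemma \ref{le:limit}, and it depends only on $\sigma$, $\delta$ and the number of endpoints. Territories may or may not be adjacent.

\begin{Theorem}\label{th:pareto}
Assume one of the following:
\begin{itemize}
\item[(a)] $N=2$;
\item[(b)] $N\ge3$, each $A_j$ is absolutely continuous on $\overline{M_j}$, and the borders are generic.
\end{itemize}
Then there is an analytic MPE such that
\[
V_j(p)>v_j(p)\qquad\text{for all }p\in H\text{ and all }j=1,\dots,N,
\]
and another one for which all these inequalities are reversed. In case {\rm(a)}, for each $p_0\in H$ the payoff vectors of the analytic MPE cover a neighborhood of $(v_1(p_0),v_2(p_0))$.
\end{Theorem}
\begin{proof} See Appendix \ref{app:main}. \end{proof}

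\subsection{A folk theorem for two small jurisdictions}
Theorem \ref{th:pareto} does not say how large the gains can be. We determine this when the territories are small. Let $N=2$, let $\delta,A_1,A_2$ be constants, and fix $x_1,x_2\in S^1$, neither equal nor antipodal. Let $M_j$ be the arc of length $\ell$ centered at $x_j$, and let $w_j=\bar w_j/\ell$ with $\bar w_j>0$. Only $\ell$ will vary.

The operator $(\rho_j-\L)^{-1}$ has a continuous positive kernel. Hence, as $\ell\to0$, the function $\alpha_j$ tends uniformly on $M_k$ to a constant $a_{jk}>0$. Up to an additive constant, the limit flow payoff per unit of length is
\[
\pi_j^0(e)=\frac{((A_j-1)e_j)^{1-\gamma_j}}{1-\gamma_j}-a_{j1}e_1-a_{j2}e_2,\qquad e\in(0,\infty)^2
\]
(see \eqref{eq:J} below). The open loop equilibrium corresponds to $e_j^\circ=\kappa_ja_{jj}^{-1/\gamma_j}$. The set of strictly feasible mutual gains is
\[
\mathcal G=\big\{r\in(0,\infty)^2:\ \text{for some }e,\ \ r_j<\pi_j^0(e)-\pi_j^0(e^\circ)\ \text{ for }j=1,2\big\}.
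\]

\begin{Theorem}\label{th:folk}
Let $r\in\mathcal G$. For all small $\ell$ there is an analytic MPE such that
\[
\lim_{\ell\to0}\ \frac{\rho_j}{\ell}\big(V_j(p)-v_j(p)\big)=r_j,\qquad j=1,2,
\]
uniformly for $p$ in bounded subsets of $H$.
\end{Theorem}
\begin{proof} See Appendix \ref{app:folk}. \end{proof}

When $\rho_1=\rho_2$, time varying emissions bring no further gain in the limit economy, because the $\pi_j^0$ are concave. Every efficient outcome of that economy that benefits both players is then approached in equilibrium. In contrast with Dockner and Long (1993), the discount rates are not sent to zero. The players monitor a rapidly decaying mode instead, which records a deviation almost at once.

\section{Conclusion}\label{se:concl}

The closed form equilibrium of BFFG is the only one in convex order preserving rules. With two or more players it is never the only smooth one, and under the conditions of Theorem \ref{th:pareto} it is Pareto dominated by another. Three questions are not settled here. We do not know the full set of equilibrium payoffs for territories of fixed size. We do not know whether the conditions in Theorem \ref{th:pareto}(b) can be removed. Finally, our construction uses real eigenfunctions, so it does not cover the extension with advection in Section 7 of BFFG.

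\appendix

\section{Reformulation of the functionals and proof of uniqueness}\label{app:unique}

\subsection{Reformulation}
Let $\underline n_j=b_j^*/(A_j-1)-\eta (b_j^*)^\theta$. For a feasible choice put $e_j=n_j-\underline n_j$, and write $e=\sum_je_j$ and $\underline n=\sum_j\underline n_j$. The function $b\mapsto(A_j-1)\eta b^\theta-b$ has the unique maximizer $b_j^*$ on $\R_+$. Therefore
\begin{equation}\label{eq:c}
0\le c_j\le(A_j-1)e_j,\qquad\text{and $c_j=(A_j-1)e_j$ exactly where }b_j=b_j^* .
\end{equation}
Conversely, every $e_j\in H_j^+$ comes from the feasible choice $(e_j+b_j^*/(A_j-1),\,b_j^*)$, which we identify with $e_j$. Set
\[
U_j(e_j)=\int_{M_j}\frac{((A_j-1)e_j)^{1-\gamma_j}}{1-\gamma_j}\,dx,\qquad \pi_j(e)=U_j(e_j)-\langle\alpha_j,e\rangle .
\]
The functional $U_j$ is concave and upper semicontinuous on $H_j^+$ (by Fatou's lemma if $\gamma_j>1$). Its integrand has derivative $(\kappa_j/e_j)^{\gamma_j}$. As in BFFG, inserting the mild solution in $J_j$ and applying Tonelli's theorem gives
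\begin{equation}\label{eq:J}
J_j\le v_j(p_0)+\int_0^\infty \ex^{-\rho_jt}\big[\pi_j(e(t))-\pi_j(e^*)\big]dt,\qquad\text{with equality if }b_j\equiv b_j^*.
\end{equation}
Since $\pi_j$ is bounded above, $J_j\le C(1+\|p_0\|)$ for all controls.

\subsection{Proof of Theorem \ref{th:unique}}
The profile \eqref{eq:OL} is an MPE by \eqref{eq:J}. Consider any MPE with convex order preserving investment rules.

\emph{Step 1: depollution.} Player $j$ can replace $b_j$ by $b_j^*$ along the equilibrium path without changing her net emissions, and hence without changing the path. By \eqref{eq:c} and the finiteness of $V_j$, this is strictly profitable unless $b_j(t)=b_j^*$ for almost every $t$. Continuity gives $\psi_j(p_0)=b_j^*$ for every $p_0$. So each player $k$ uses the rule $e_k=E_k(p):=\phi_k(p)-b_k^*/(A_k-1)$, which is Lipschitz, convex and order preserving. Fix $j$, and write $V=V_j$ and $F=\underline n+\sum_{k\ne j}E_k$.

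\emph{Step 2: $V$ is concave and nonincreasing.} Given $p_0$ and a control $e_j(\cdot)$, the state is the limit of the iterates of
\[
(\mathcal Tp)(t)=\ex^{t\L}p_0+\int_0^t\ex^{(t-s)\L}\big[F(p(s))+e_j(s)\big]ds ,
\]
started from any continuous path in $X$. The map $\mathcal T$ preserves order. Thus any path $\bar p$ with $\mathcal T\bar p\le\bar p$ lies above the solution. Taking for $\bar p$ the solution from a larger initial state, we see that the state is nondecreasing in $p_0$. Taking a convex combination of two solutions, and using the convexity of $F$, we see that the state is convex in $(p_0,e_j)$. Hence $J_j$ is nonincreasing in $p_0$ and concave in $(p_0,e_j)$. The claim follows because $V=\sup_{e_j}J_j$.

\emph{Step 3: $V$ is locally Lipschitz on $X$.} This needs an argument, since $X$ may have empty interior. Fix $p\in X$. Suppose there were $f_k\in H^+$ with $\|f_k\|\le2^{-k}$ and $V(p+f_k)\to-\infty$. Monotonicity would give $V(p+\sum_kf_k)=-\infty$, which is excluded. Since $V(p')\ge V(p+(p'-p)^+)$, the function $V$ is bounded below near $p$. With \eqref{eq:J}, we get $|V|\le C$ at the points of $X$ within some distance $4\varepsilon$ of $p$.

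Let $X_\varepsilon=\{p'\in X:\|p'-p\|\le\varepsilon\}$. Take $p',p''\in X_\varepsilon$ and $f=(p''-p')^+$. If $f=0$ then $V(p')\le V(p'')$. Otherwise, monotonicity and concavity give
\[
V(p')-V(p'')\le V(p')-V(p'+f)\le\frac{\|f\|}{2\varepsilon}\Big[V(p')-V\Big(p'+\frac{2\varepsilon f}{\|f\|}\Big)\Big]\le\frac C\varepsilon\|p''-p'\| .
\]

\emph{Step 4: a first order condition.} We claim that for each $p\in X\cap D(\L)$ there is $m(p)\in H$ with
\begin{equation}\label{eq:super}
V(p')\le V(p)-\langle m(p),p'-p\rangle\quad(p'\in X),\qquad m(p)=\big(\kappa_j/E_j(p)\big)^{\gamma_j}\ \text{ on }M_j .
\end{equation}
The function $\tilde V(p')=\sup_{p''\in X_\varepsilon}\{V(p'')-\frac C\varepsilon\|p'-p''\|\}$ is concave and Lipschitz on $H$, and it equals $V$ on $X_\varepsilon$. Let $\Lambda(f)$ be its one-sided derivative at $p$ in the direction $f$. Then $\Lambda$ is concave, Lipschitz and positively homogeneous.

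Let player $j$ use a constant $e_j\in H_j^+$ on $[0,t]$ and her equilibrium strategy afterwards. Since $p\in D(\L)$, the path has right derivative $\L p+F(p)+e_j$ at time $0$. The deviation is not profitable, and letting $t\to0$ yields
\[
U_j(e_j)+\Lambda\big(\L p+F(p)+e_j\big)\le\rho_jV(p)+\langle w_j,p\rangle .
\]
Along the equilibrium path,
\[
V(p)=\int_0^t\ex^{-\rho_js}\big[U_j(E_j(p(s)))-\langle w_j,p(s)\rangle\big]ds+\ex^{-\rho_jt}V(p(t)).
\]
Letting $t\to0$ and using the upper semicontinuity of $U_j$, we obtain the reverse inequality at $e_j=E_j(p)$. So $E_j(p)$ maximizes $U_j(e_j)+\Lambda(\L p+F(p)+e_j)$ over $H_j^+$, with a finite value.

As $\Lambda$ is continuous on $H$, the sum rule of convex analysis provides a supergradient $-m(p)$ of $\Lambda$ such that $E_j(p)$ maximizes $U_j(e_j)-\langle m(p),e_j\rangle$. Pointwise maximization gives the second part of \eqref{eq:super}; here $E_j(p)>0$, because marginal utility is infinite at $0$. By homogeneity, $\Lambda(f)\le-\langle m(p),f\rangle$ for all $f$. This gives the first part of \eqref{eq:super} on $X_\varepsilon$, and then on $X$ by concavity.

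\emph{Step 5: conclusion.} Let $p,p'\in X\cap D(\L)$, let $0\le\varphi\in C_c^\infty(M_j)$, and let $s>0$. Since $E_j$ is order preserving, $m(p+s\varphi)\le m(p)$ on $M_j$. Using \eqref{eq:super} first at $p+s\varphi$ and then at $p'$, we find
\[
V(p)\le V(p+s\varphi)+s\langle m(p),\varphi\rangle\le V(p')-\langle m(p'),p-p'\rangle+s\langle m(p)-m(p'),\varphi\rangle .
\]
Letting $s\to\infty$ gives $m(p)\ge m(p')$ on $M_j$, and equality follows by symmetry. Thus $E_j$ is constant on $X\cap D(\L)$. This set is dense in $X$, because a path with constant controls lies in $D(\L)$ for $t>0$. All strategies are therefore constant, and \eqref{eq:J} forces $E_j=e_j^*$. \qed

\section{Reduction to an ordinary differential system}

\subsection{Verification}\label{app:verif}
Fix an eigenfunction, $\L\xi=-\lambda\xi$; then $\lambda\ge0$. Put $\nu=\langle\xi,n^*\rangle$ and $R=\operatorname{diag}(\rho_j)$. Let $\mathcal O$ be the open set of $q\in\R^N$ such that $\alpha_k-q_k\xi>0$ on $\overline{M_k}$ for every $k$. For $q\in\mathcal O$ define
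\[
e[q]=\sum_{k}\kappa_k(\alpha_k-q_k\xi)^{-1/\gamma_k}\mathbf 1_{M_k},\qquad
h_j(q)=\pi_j(e[q])-\pi_j(e^*)+q_j\langle\xi,e[q]-e^*\rangle .
\]
The map $h$ is real analytic and $h(0)=0$. At $q=0$ we have $\partial e/\partial q_k=e_k^*\xi/(\gamma_k\alpha_k)$. Since $e_j^*$ maximizes $\pi_j$ in the variable $e_j$, it follows that $Dh(0)=-B(\xi)$.

\begin{Lemma}\label{le:verif}
Let $I$ be an interval containing $\{\langle\xi,p\rangle:p\in X\}$, and let $W\in C^2(I;\R^N)$ solve
\begin{equation}\label{eq:HJ}
RW(z)+(\lambda z-\nu)W'(z)=h(W'(z)).
\end{equation}
Suppose that $W'$ stays in a compact subset of $\mathcal O$ and that $W''$ is bounded. Then \eqref{eq:strat} is an MPE on $X$ with payoffs \eqref{eq:payoff}, and each $\phi_j:X\to L^\infty(M_j)$ is bounded and Lipschitz.
\end{Lemma}

\begin{proof}
The last assertion is immediate. Let player $j$ use any control in $\mathcal A_j$ while the others use \eqref{eq:strat}. Put $z(t)=\langle\xi,p(t)\rangle$ and $q(t)=W'(z(t))$. Then $z'=\nu-\lambda z+\langle\xi,e-e^*\rangle$, so by \eqref{eq:HJ}
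\[
\frac d{dt}\big(\ex^{-\rho_jt}W_j(z)\big)=\ex^{-\rho_jt}\big[q_j\langle\xi,e-e^*\rangle-h_j(q)\big].
\]
Since $\int_0^\infty\ex^{-\rho_jt}\|e\|\,dt<\infty$, we have $\ex^{-\rho_jt}z(t)\to0$. As $W$ is Lipschitz, also $\ex^{-\rho_jt}W_j(z(t))\to0$. Integrating and adding \eqref{eq:J}, we obtain
\[
J_j\le v_j(p_0)+W_j(z(0))+\int_0^\infty\ex^{-\rho_jt}\big[\pi_j(e)-\pi_j(e^*)+q_j\langle\xi,e-e^*\rangle-h_j(q)\big]dt .
\]
Outside $M_j$ we have $e=e[q]$. The bracket depends on $e_j$ through $U_j(e_j)-\langle\alpha_j-q_j\xi,e_j\rangle$, which is maximal at $e_j=e[q]|_{M_j}$. So the bracket is nonpositive. When $j$ also follows \eqref{eq:strat}, the bracket vanishes and the inequality is an equality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sharp}]
Take $\xi\equiv1$, $\lambda=\delta$ and $I=[0,\infty)$. By symmetry, $\tilde h(q):=h_j(q,q)+\nu q$ does not depend on $j$, and
\[
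\tilde h'(0)=\nu-B_{12}=\int_{M_2}e_2^*\Big(2-\frac{\alpha_1}{\gamma\alpha_2}\Big)dx<0 .
\]
Thus $D=\delta z-\tilde h'(q)$ is bounded below by a positive constant for $z\ge0$ and small $|q|$. Solve $q'=-(\rho+\delta)q/D$ from a small $q(0)\neq0$. The solution keeps its sign and $|q|$ decreases, so it exists on $I$, with $|q'|\le C|q(0)|$. The function $W_1=W_2=(\tilde h(q)-\delta zq)/\rho$ has derivative $q$, and Lemma \ref{le:verif} applies.

At each location, $e[(q,q)]$ is an increasing convex function of $q$. If $q(0)<0$, then $q$ is strictly increasing in $z$, so the investment rules are order preserving. If $q(0)>0$ is small, then
\[
q''=(\rho+\delta)\,q\,D^{-2}\big(\rho+2\delta-\tilde h''(q)q'\big)>0,
\]
so they are convex.
\end{proof}

\subsection{The normalized system}
From now on $\lambda>0$. Given $\mu>0$ and a positive diagonal matrix $\Delta$, put
\[
y=\mu(\lambda z-\nu),\qquad W(z)=\frac{\Delta u(y)}{\mu\lambda},\qquad \cR=\frac R\lambda,\qquad g(q)=-\mu\Delta^{-1}h(\Delta q).
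\]
Then $W'=\Delta u'$, and \eqref{eq:HJ} becomes
\begin{equation}\label{eq:norm}
\cR u+yu'+g(u')=0,\qquad\text{where } g(0)=0,\quad Dg(0)=\sB:=\mu\Delta^{-1}B(\xi)\Delta .
\end{equation}
The derivative $q=u'$ of a solution satisfies
\begin{equation}\label{eq:q}
\big(y+Dg(q)\big)q'=-(1+\cR)q .
\end{equation}
Conversely, if $q$ solves \eqref{eq:q}, then $u=-\cR^{-1}(yq+g(q))$ has derivative $q$ and solves \eqref{eq:norm}. The first lemma reduces the problem to a bounded interval.

\begin{Lemma}\label{le:ext}
Suppose that the domain of $g$ contains the ball $\{|q|\le\varepsilon_0\}$, and that $\|Dg\|\le\Gamma$ on it, with $\Gamma\ge1$. Let $Z\ge4\Gamma(1+\|\cR\|)$. Every analytic solution of \eqref{eq:norm} on $[-Z,Z]$ with $|u'(\pm Z)|<\varepsilon_0$ extends to an analytic solution on $\R$. For $\pm y\ge Z$ it satisfies $|u'(y)|\le|u'(\pm Z)|$ and $|u''(y)|\le|u'(\pm Z)|$. If moreover $\|\cR\|\le\frac12$, then
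\begin{equation}\label{eq:tail}
\big|(|y|/Z)^{\cR}u(y)-u(\pm Z)\big|\le\big(\ex^{2\|\cR\|}-1\big)|u(\pm Z)|\qquad(\pm y\ge Z).
\end{equation}
\end{Lemma}

\begin{proof}
For $|y|\ge Z$ and any matrix $M$ with $\|M\|\le\Gamma$, we have
\begin{equation}\label{eq:res}
\big\|(y+M)^{-1}-y^{-1}\big\|\le2\Gamma/y^2 .
\end{equation}
So \eqref{eq:q} is a regular analytic equation for $|y|\ge Z$ and $|q|\le\varepsilon_0$. There it gives $y\,q\cdot q'\le-\frac12|q|^2$ and $|q'|\le|q|$. Hence $|q|$ does not increase with $|y|$, and the first claims follow.

For $y\ge Z$ write $g(u')=M(y)u'$, with $M(y)=\int_0^1Dg(su'(y))ds$. By \eqref{eq:norm} and \eqref{eq:res}, $u'=-(y^{-1}+S(y))\cR u$ with $\|S(y)\|\le Z/y^2$. The function $\tilde u=(y/Z)^{\cR}u$ therefore satisfies
\[
|\tilde u'|\le\|\cR\|\,Z^{1/2}y^{-3/2}|\tilde u| .
\]
Since $\int_Z^\infty Z^{1/2}y^{-3/2}dy=2$, Gronwall's lemma gives \eqref{eq:tail}. The case $y\le-Z$ is the same.
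\end{proof}

On $[-Z,Z]$ the system is singular where $y+Dg(q)$ is not invertible. Such points cannot be avoided when $N$ is odd. We cross them by working with holomorphic functions. Let
\[
\Omega=\{y\in\C:\ |\operatorname{Re}y|<Z+1,\ |\operatorname{Im}y|<\zeta\}.
\]
Let $\cH^0$ be the real Banach space of continuous maps $\overline\Omega\to\C^N$ that are holomorphic in $\Omega$ and real on the real axis, with the supremum norm. Let $\cH^1=\{u\in\cH^0:u'\in\cH^0\}$, with norm $\|u\|_\infty+\|u'\|_\infty$.

\begin{Lemma}\label{le:index}
Suppose that $-\sB$ has no eigenvalue on $\partial\Omega$, and has $d$ eigenvalues outside $\overline\Omega$, counted with multiplicity. Then the operator
\[
\mathcal P:\cH^1\to\cH^0,\qquad \mathcal Pu=\cR u+(y+\sB)u',
\]
is onto, and $\dim\ker\mathcal P=d$. There is an injective $C^1$ map $\mathcal U$, from a neighborhood of $0$ in $\ker\mathcal P$ into $\cH^1$, such that $\mathcal U(u_0)$ solves \eqref{eq:norm} and $\mathcal U(u_0)=u_0+o(\|u_0\|)$.
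\end{Lemma}

\begin{proof}
We compute the index after complexification. Differentiation $\cH^1\to\cH^0$ is onto, with a kernel of dimension $N$. On scalar functions, multiplication by $y-y_*$ is invertible if $y_*\notin\overline\Omega$. If $y_*\in\Omega$, it is injective with a range of codimension one. Putting $\sB$ in triangular form, we see that multiplication by $y+\sB$ is Fredholm of index $-(N-d)$. The map $u\mapsto\cR u$ is compact from $\cH^1$ to $\cH^0$, by the Ascoli--Arzel\`a theorem. So $\mathcal P$ is Fredholm of index $d$, and its range is closed.

For $c\in\R^N$ we have $\mathcal P(y^kc)=y^k(\cR+k)c+ky^{k-1}\sB c$, and $\cR+k$ is invertible. By induction on the degree, the range contains all polynomials with real coefficients. These are dense in $\cH^0$ by Mergelyan's theorem. Thus $\mathcal P$ is onto, and its kernel has dimension $d$.

Finally, $g$ extends holomorphically to a neighborhood of $0$ in $\C^N$. The left side of \eqref{eq:norm} is therefore a $C^1$ map from a neighborhood of $0$ in $\cH^1$ to $\cH^0$, with differential $\mathcal P$ at $0$. The implicit function theorem provides $\mathcal U$.
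\end{proof}

\section{The matrices $B(\xi)$ and their properties}

The operator $\L$ is self-adjoint with compact resolvent. Let $\L\xi_m=-\lambda_m\xi_m$, where $(\xi_m)$ is an orthonormal basis, $\xi_0>0$, and $0\le\lambda_0<\lambda_1\le\lambda_2\le\dots\to\infty$. We first refine \eqref{eq:parseval}.

\begin{Lemma}\label{le:trace}
If $N\ge2$, then $\tau_m:=\tr B(\xi_m)^2$ is negative for infinitely many $m$.
\end{Lemma}

\begin{proof}
We have $\tau_0>0$ and $\sum_m|\tau_m|<\infty$. Put
\[
\Theta(t)=\sum_m\tau_m\ex^{-\lambda_mt}=\sum_{j\ne k}\langle\beta_{jk},\ex^{t\L}\beta_{kj}\rangle,
\]
so that $\Theta(0)=0$. On $M_k$, the function $\beta_{jk}$ lies between two positive constants. The kernel of $\ex^{t\L}$ lies between $\ex^{-t\|\delta\|_\infty}$ times the kernel of $\ex^{t\sigma\partial_{xx}}$ and that kernel itself. Suppose that $\tau_m\ge0$ for all $m>m_0$, where $m_0\ge1$.

If two territories share an endpoint, the lower bound on the kernel gives $\Theta(t)\ge c\sqrt t$ for small $t$, with $c>0$. This contradicts
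\[
\Theta(t)=\sum_m\tau_m(\ex^{-\lambda_mt}-1)\le t\sum_{m\le m_0}|\tau_m|\lambda_m .
\]

Otherwise the territories are at positive distances from each other, and the upper bound gives $\Theta(t)=O(\ex^{-c/t})$ as $t\to0$. Consider
\[
\sum_m\tau_m\prod_{l=1}^{m_0}\Big(\frac{\ex^{-\lambda_mt}-\ex^{-\lambda_lt}}t\Big)^2 .
\]
This sum is a combination, with bounded coefficients, of the numbers $t^{-2m_0}\Theta(kt)$ for $0\le k\le2m_0$. Hence it tends to $0$. But all its terms are nonnegative, and the term $m=0$ tends to $\tau_0\prod_{l=1}^{m_0}(\lambda_l-\lambda_0)^2>0$. This is again a contradiction.
\end{proof}

Label the territories so that $M_2$ is the next one after $M_1$ in the positive direction.

\begin{Lemma}\label{le:limit}
Assume {\rm(a)} or {\rm(b)} of Theorem \ref{th:pareto}. There are eigenfunctions with $\lambda\to\infty$, and choices of $\mu$ and $\Delta$, along which $\sB$ converges to a matrix with columns
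\[
\sB_\infty=(\,c^1\mid-c^2\mid0\mid\dots\mid0\,),\qquad\text{where } c^k_k=0\ \text{ and }\ c^k_j>0\ \text{ for }j\ne k .
\]
\end{Lemma}

\begin{proof}
(a) By Lemma \ref{le:trace}, $B_{12}B_{21}<0$ for infinitely many $\xi_m$. Changing the sign of $\xi_m$ if necessary, we have $B_{12}<0<B_{21}$. The choices $\mu=|B_{12}B_{21}|^{-1/2}$ and $\Delta=\operatorname{diag}(|B_{12}|^{1/2},B_{21}^{1/2})$ give $\sB=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

(b) Let $\omega_m=(\lambda_m/\sigma)^{1/2}$ for $m\ge1$. Rescale $\xi_m$ so that $\xi_m(0)=\cos\vartheta_m$ and $\xi_m'(0)=-\omega_m\sin\vartheta_m$ for some $\vartheta_m$. Variation of constants in $\xi_m''+\omega_m^2\xi_m=\delta\xi_m/\sigma$ shows that the $\xi_m$ are uniformly bounded. It also shows that the periodic function $\Xi_m=-\xi_m'/\omega_m$ satisfies, uniformly on $[0,2\pi]$,
\[
\Xi_m(x)=\sin(\omega_mx+\vartheta_m)+O(\omega_m^{-1}),\qquad \Xi_m'=\omega_m\xi_m+O(\omega_m^{-1}).
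\]
Write $M_k=(x_k^-,x_k^+)$. The function $\beta_{jk}$ is absolutely continuous on $\overline{M_k}$. Integration by parts and the Riemann--Lebesgue lemma give
\begin{equation}\label{eq:border}
\omega_mB_{jk}(\xi_m)=\beta_{jk}(x_k^+)\,\Xi_m(x_k^+)-\beta_{jk}(x_k^-)\,\Xi_m(x_k^-)+o(1),
\end{equation}
where the boundary values of $\beta_{jk}$ are taken from inside $M_k$.

Let $\mathbf x\in[0,2\pi)^K$ list the distinct endpoints. Call $\mathbf x$ \emph{generic} if every point of the torus $(S^1)^K$ is a limit point of the sequence $(\omega_m\mathbf x_l+\vartheta_m)_{l\le K}$. Almost every $\mathbf x$ is generic. Indeed, let $\varphi\ge0$ be a nonzero continuous function on the torus. Approximating $\varphi$ by trigonometric polynomials, we see that the functions $\mathbf x\mapsto\varphi((\omega_m\mathbf x_l+\vartheta_m)_l)$ converge weakly$^*$ in $L^\infty$ to the mean of $\varphi$, which is positive. So the set where they vanish for all large $m$ is null. It suffices to use one such $\varphi$ supported in each member of a countable base of open sets.

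For generic $\mathbf x$, choose a subsequence along which $\Xi_m\to1$ at $x_1^+$ and at $x_2^-$ (these may coincide), and $\Xi_m\to0$ at all other endpoints. With $\mu=\omega_m$ and $\Delta$ the identity, \eqref{eq:border} gives the claim.
\end{proof}

\section{Proofs of the multiplicity and dominance results}\label{app:main}

\begin{proof}[Proof of Theorem \ref{th:many}]
Let $\xi$ be one of the infinitely many $\xi_m$ with $\tau_m<0$. Then $\lambda>0$, $\xi$ changes sign, and $B(\xi)$ has $d\ge2$ nonreal eigenvalues. Take $\mu=1$, $\Delta$ the identity, and $\Gamma=1+\|B(\xi)\|$. Choose $\varepsilon_0$ and $Z$ as in Lemma \ref{le:ext}. Choose $\zeta$ so small that the nonreal eigenvalues of $-B(\xi)$ lie outside $\overline\Omega$. The real ones lie in $\Omega$.

Lemma \ref{le:index} gives a $d$-parameter family of solutions $u=\mathcal U(u_0)$. For small $u_0$, Lemma \ref{le:ext} extends them to $\R$. Together with Cauchy's estimates on $[-Z,Z]$, it gives
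\[
\sup_\R\big(|u'|+|u''|\big)\le C\|u_0\| .
\]
By Lemma \ref{le:verif}, these solutions define analytic MPE, and (i) holds.

Since $\xi$ changes sign and $X+H^+\subset X$, the index $\langle\xi,p\rangle$ takes all real values on any state space $X$. So the payoffs on $X$ determine $W$. The function $\xi$ vanishes on no interval, so the strategies on $X$ determine $W'$, and then $W$ by \eqref{eq:HJ}. As $\mathcal U$ is injective, (ii) follows.

Finally, if $N=1$, then \eqref{eq:c} and \eqref{eq:J} show that \eqref{eq:OL} is the only optimal control from each initial state. By continuity of strategies, it is the only MPE.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pareto}]
We work along the sequence of Lemma \ref{le:limit}, so that $\sB\to\sB_\infty$ and $\cR\to0$. Let $Y=\operatorname{span}(c^1,c^2)$ and $Y_0=\ker\sB_\infty$. Then $\R^N=Y\oplus Y_0$, and
\[
\sB_\infty c^1=-c^1_2\,c^2,\qquad \sB_\infty c^2=c^2_1\,c^1 .
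\]
So the eigenvalues of $\sB_\infty$ on $Y$ are purely imaginary and nonzero. Fix $\zeta$ smaller than their modulus, and set $\Gamma=1+\|\sB_\infty\|$ and $Z=8\Gamma$. The domain $\Omega$ is now fixed, and Lemma \ref{le:index} applies far enough along the sequence.

We first find a positive element of $\ker\mathcal P$. Consider the operator
\[
T:Y_0\times\{f\in\cH^1:f(0)=0\}\to\cH^0,\qquad T(k,f)=k+\cR f+(y+\sB)f' .
\]
It converges in norm to $T_\infty(k,f)=k+(y+\sB_\infty)f'$, which is an isomorphism. Indeed, on the $Y$ component, $y+\sB_\infty$ is invertible for all $y\in\overline\Omega$. On the $Y_0$ component, every function can be written uniquely as $k+yf'$.

Let $c=c^1+c^2\in Y$; all its entries are positive. Put $(k,f)=-T^{-1}c$. Then $f$ stays bounded, and $k\to0$ because $c$ has no $Y_0$ component. The function
\[
u_0=R^{-1}(c+k)+f/\lambda
\]
satisfies $\mathcal Pu_0=\lambda^{-1}(c+T(k,f))=0$, and it converges to $R^{-1}c$ uniformly on $\overline\Omega$. We can therefore fix one term of the sequence for which $\|\cR\|\le\frac12$, $\|\sB\|<\Gamma$ and
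\begin{equation}\label{eq:pos}
\min_ju_{0,j}(y)>\big(\ex^{2\|\cR\|}-1\big)|u_0(y)|\qquad\text{for all }y\in[-Z,Z].
\end{equation}

For small $s\ne0$ let $u=\mathcal U(su_0)$. Then $u/s$ also satisfies \eqref{eq:pos}. By Lemma \ref{le:ext}, $u$ extends to $\R$, and \eqref{eq:tail} shows that all components of $u/s$ are positive on the whole line. By Lemma \ref{le:verif} we obtain an analytic MPE in which every $V_j-v_j$ has the sign of $s$ everywhere.

For the last claim, let $N=2$ and return to the proof of Theorem \ref{th:many}. Let $y_0$ be the value of $y$ at $p_0$, and choose $Z>|y_0|$. Both eigenvalues of $B(\xi)$ are nonreal, so $d=2$ and $\mathcal Pu=0$ is a nonsingular linear system on $\Omega$. Evaluation at $y_0$ is thus an isomorphism from $\ker\mathcal P$ onto $\R^2$. By the inverse function theorem, the values $\mathcal U(u_0)(y_0)$ for small $u_0$ cover a neighborhood of $0$.
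\end{proof}

\section{Proof of the folk theorem}\label{app:folk}

\subsection{The target}
Let $r\in\mathcal G$. If the players abate by $\epsilon_j=e_j^\circ-e_j$, their limit gains are
\[
a_{12}\epsilon_2-K_1(\epsilon_1)\qquad\text{and}\qquad a_{21}\epsilon_1-K_2(\epsilon_2).
\]
Here $K_j$ is strictly convex, $K_j(0)=K_j'(0)=0$, and $K_j'(\epsilon_j)=(\kappa_j/e_j)^{\gamma_j}-a_{jj}$. By assumption, some $\hat\epsilon$ yields gains larger than $r$; necessarily $\hat\epsilon_1,\hat\epsilon_2>0$. The maps
\[
T_2(\epsilon_1)=\frac{r_1+K_1(\epsilon_1)}{a_{12}},\qquad T_1(\epsilon_2)=\frac{r_2+K_2(\epsilon_2)}{a_{21}}
\]
are convex and increasing. They send $[0,\hat\epsilon_1]$ into $(0,\hat\epsilon_2)$ and $[0,\hat\epsilon_2]$ into $(0,\hat\epsilon_1)$, respectively. So $T_1\circ T_2$ has a fixed point $\epsilon_1\in(0,\hat\epsilon_1)$, and by convexity its slope there is less than $1$. With $\epsilon_2=T_2(\epsilon_1)$ the gains equal $r$, and the numbers $t_j=K_j'(\epsilon_j)>0$ satisfy $t_1t_2<a_{12}a_{21}$. Choose
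\[
\chi_1=1,\qquad t_2/a_{21}<\chi_2<a_{12}/t_1 .
\]
We shall use eigenfunctions with $\xi(x_1)=\chi_1$ and $\xi(x_2)=-\chi_2$.

Put $\bar s_1=a_{12}/\chi_2$, $\bar s_2=a_{21}/\chi_1$ and $\underline s_j=-a_{jj}/\chi_j$. For $s_j>\underline s_j$ let
\[
d_j(s_j)=\chi_j\big(e_j^\circ-\kappa_j(a_{jj}+\chi_js_j)^{-1/\gamma_j}\big),\qquad C_j(s_j)=\int_0^{s_j}t\,d_j'(t)\,dt .
\]
Then $d_j'>0$, $d_j(0)=0$, $d_j\to-\infty$ at $\underline s_j$, and $0\le C_j(s_j)\le s_jd_j(s_j)$. In these variables the gains are
\[
G_1(s)=\bar s_1d_2(s_2)-C_1(s_1),\qquad G_2(s)=\bar s_2d_1(s_1)-C_2(s_2).
\]
The point $s^0=(t_1/\chi_1,t_2/\chi_2)$ satisfies $G(s^0)=r$ and $0<s_j^0<\bar s_j$.

It is the only solution of $G(s)=r$ with $s_j\le\bar s_j$ for $j=1,2$. Indeed, any solution has positive coordinates, and two distinct solutions $s,s'$ differ in both coordinates. The first equation then gives
\[
\bar s_1|d_2(s_2)-d_2(s_2')|=|C_1(s_1)-C_1(s_1')|<\bar s_1|d_1(s_1)-d_1(s_1')|,
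\]
while the second gives $|d_1(s_1)-d_1(s_1')|<|d_2(s_2)-d_2(s_2')|$.

\subsection{The limit equation}
\begin{Lemma}\label{le:branch}
Let $\mathcal Q=(\underline s_1,\bar s_1)\times(\underline s_2,\bar s_2)$ and $f=d_2(s_2)-d_1(s_1)-y$. The system
\begin{equation}\label{eq:alg}
G_1(s)-s_1f=r_1,\qquad G_2(s)+s_2f=r_2
\end{equation}
has an invertible Jacobian with respect to $s$ on $\mathcal Q\times\R$. It has a smooth solution $s:\R\to\mathcal Q$ with $s(y)\to0$ as $|y|\to\infty$.
\end{Lemma}

\begin{proof}
The Jacobian is $\left(\begin{smallmatrix}-f&P\\Q&f\end{smallmatrix}\right)$, where $P=(\bar s_1-s_1)d_2'$ and $Q=(\bar s_2-s_2)d_1'$. Its determinant is $-D$, where $D=f^2+PQ>0$ on $\mathcal Q\times\R$. Choose $y_0$ so that $f=0$ at $(s^0,y_0)$, and let $s(y)$, $y_0\le y<y^+$, be the maximal branch in $\mathcal Q$ starting at this point. It satisfies
\begin{equation}\label{eq:s}
s_1'=\frac{fs_1+Ps_2}D,\qquad s_2'=\frac{fs_2-Qs_1}D .
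\end{equation}
We show that it stays in a compact subset of $\mathcal Q$.

\emph{Signs.} At $y_0$ we have $s_1'>0>s_2'$, so $df/dy<0$. If $f=0$ on the branch, then $G(s)=r$, whence $s=s^0$ and $y=y_0$. Therefore $f<0$ for $y>y_0$. At a first zero of $s_1$, \eqref{eq:s} would give $s_2\le0$, and then $r_1=\bar s_1d_2\le0$. Hence $s_1>0$ throughout. Consequently $s_2'<0$ whenever $s_2\ge0$. The branch thus has a first phase with $0\le s_2\le s_2^0$, after which $s_2<0$ and $s_1'<0$.

\emph{First phase.} Here $r_2\le\bar s_2d_1(s_1)$, so $s_1$ is bounded away from $0$. Since $s_1|f|=r_1-G_1$, both $f$ and $y$ are bounded. The solutions of \eqref{eq:alg} with $s\in[0,\bar s_1]\times[0,s_2^0]$ and $y$ in a compact interval form a compact set. On this set $D>0$, because $PQ\ge0$ and $f$ vanishes only at $s^0$, where $PQ>0$. It follows that $s_1'\le C(\bar s_1-s_1)$. By Gronwall's lemma, $s_1\le s^\sharp$ for some $s^\sharp<\bar s_1$. This bound persists in the second phase, where $s_1$ decreases.

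\emph{Second phase.} Here $s_1|f|=r_1-G_1\ge\bar s_1|d_2|$. Therefore
\[
r_2=\bar s_2d_1-C_2+|s_2||f|\ge\big(\bar s_1/s^\sharp-1\big)\,s_2\,d_2(s_2),
\]
which keeps $s_2$ away from $\underline s_2$.

So the branch stays in a compact subset of $\mathcal Q$, and $y^+=\infty$. As $y\to\infty$ we have $|f|\to\infty$, while $|s||f|=|G(s)-r|$ stays bounded. Hence $s\to0$. The half-line $y\le y_0$ is treated by exchanging the players and changing the signs of $y$ and $f$.
\end{proof}

\subsection{Proof of Theorem \ref{th:folk}}
One of the integers $m=\lceil\ell^{-1/2}\rceil$ and $m=\lceil\ell^{-1/2}\rceil+1$ satisfies $|\sin m(x_2-x_1)|\ge\frac12|\sin(x_2-x_1)|>0$. So there is a combination $\xi$ of $\cos mx$ and $\sin mx$, with coefficients bounded independently of $\ell$, such that $\xi(x_1)=\chi_1$ and $\xi(x_2)=-\chi_2$. It is an eigenfunction, and $\lambda=\delta+\sigma m^2$ is of exact order $1/\ell$. Since $m\ell\to0$, the oscillation of $\xi$ on each territory tends to $0$.

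Take $\mu=1/\ell$ and $\Delta$ the identity, so that $\cR u=RW/\ell$ and $\|\cR\|=O(\ell)$. Write $(q_1,q_2)=(-s_1,s_2)$. As $\ell\to0$, the map $g=-h/\ell$ converges with all its derivatives, locally uniformly for $s\in\mathcal Q$, to the map $g^0$ given by
\[
-g_j^0(q)=G_j(s)+q_j\big(d_2(s_2)-d_1(s_1)\big).
\]
System \eqref{eq:alg} reads $-yq-g^0(q)=r$. Let $q^0(y)$ be its solution from Lemma \ref{le:branch}. It solves $(y+Dg^0(q))q'=-q$, and the matrix $y+Dg^0(q^0(y))$ is invertible for all $y$.

Choose $\varepsilon_0$ and $\Gamma$ as in Lemma \ref{le:ext}, uniformly for small $\ell$. Then fix $Z\ge8\Gamma$ with $|q^0(\pm Z)|<\varepsilon_0$. Let $q$ solve \eqref{eq:q} with $q(0)=q^0(0)$. By continuous dependence, for small $\ell$ this solution exists and is analytic on $[-Z,Z]$, and it converges there uniformly to $q^0$. The corresponding solution $u$ of \eqref{eq:norm} satisfies
\[
\cR u=-yq-g(q)\to r\qquad\text{uniformly on }[-Z,Z].
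\]
By Lemmas \ref{le:ext} and \ref{le:verif}, it extends to $\R$ and defines an analytic MPE.

It remains to treat $|y|\ge Z$. Since $|u(\pm Z)|=O(1/\ell)$, multiplying the vector in \eqref{eq:tail} by $\cR$ gives
\[
(|y|/Z)^{\cR}\,\cR u(y)=\cR u(\pm Z)+O(\ell)\qquad(\pm y\ge Z).
\]
For $p$ in a bounded subset of $H$ we have $|y|=O(\ell^{-2})$, so $(|y|/Z)^{\cR}$ tends uniformly to the identity. Hence $RW(\langle\xi,p\rangle)/\ell\to r$ uniformly on that subset. By \eqref{eq:payoff}, this is the claim. \qed

\end{document}
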